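\documentclass[12pt]{amsart}
\usepackage{amsmath,amsfonts,amssymb}
\usepackage[margin=1.15in]{geometry}

\newcommand{\af}{\mathrm{af}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Gr}{\mathrm{Gr}}
\newcommand{\QK}{\mathrm{QK}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\wt}{\operatorname{wt}}
\newcommand{\bg}{\operatorname{beg}}
\newcommand{\en}{\operatorname{end}}
\newcommand{\hgt}{\operatorname{ht}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\newtheorem{thm}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{prop}{Proposition}
\newtheorem{remark}{Remark}

\begin{document}
\title{A sum rule for the structure constants of quantum $K$-theory}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a cancellation-free formula, in every Lie type, for the sum over one
index of the sign-normalized Schubert structure constants of the equivariant
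quantum $K$-ring of $G/B$. It determines the sum of the absolute values of all
non-equivariant constants. It also shows that the largest of them, which is the
largest Pontryagin constant in the $K$-homology of the affine Grassmannian, is
$\exp(\dim G/B+O(r\log r))$ in rank $r$. The proof uses an explicit duality
involution of both rings. The same involution expresses the first
$K$-theoretic corrections to quantum cohomology through Gromov--Witten
invariants.
\end{abstract}
\maketitle

\section{The sum rule}\label{sec:intro}
This paper measures the size of the Schubert structure constants in the quantum
$K$-theory of a flag manifold, or equivalently in the $K$-homology of an affine
Grassmannian.

Fix a simply-connected simple complex group $G$ of rank $r$, with subgroups
$T\subset B\subset G$ as usual. Write $W$ for the Weyl group, $Q^\vee$ for the
coroot lattice, $W_\af=W\ltimes Q^\vee$, and $\rho$ for half the sum of the
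positive roots. The Schubert classes of $\QK_T(G/B)$ multiply by
\[
\cO^u\star\cO^v=\sum_{w\in W,\ d\ge0}N_{u,v}^{w,d}\,q^d\,\cO^w,
\qquad N_{u,v}^{w,d}\in R(T).
\]
Lam, Li, Mihalcea and Shimozono \cite{LLMS} conjectured that these coefficients
are also the Pontryagin structure constants of $K_0^T(\Gr)$. Kato \cite{Kato}
proved the conjecture. Buch, Chaput, Mihalcea and Perrin \cite{BCMP} (see also
\cite{GB}) recently determined the signs:
\begin{equation}\label{eq:pos}
\widetilde N_{u,v}^{w,d}:=(-1)^{\ell(u)+\ell(v)+\ell(w)}N_{u,v}^{w,d}
\in\Z_{\ge0}[e^{-\alpha_1}-1,\dots,e^{-\alpha_r}-1].
\end{equation}
Let $n_{u,v}^{w,d}$ be the value of $\widetilde N_{u,v}^{w,d}$ at $1\in T$. By
\eqref{eq:pos}, it is the absolute value of the non-equivariant constant.

In Section \ref{sec:paths} we attach to each $u\in W$ a finite set $\cP(u)$ of
paths, built from the quantum Bruhat graph. A path $\pi$ has a weight
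$\wt(\pi)$, and a degree $d_w(\pi)\in Q^\vee$ for every $w\in W$.

\begin{thm}\label{thm:sum}
For all $u,w\in W$ and all $d$,
\[
\sum_{v\in W}\widetilde N_{u,v}^{w,d}
=\sum_{\pi\in\cP(u),\ d_w(\pi)=d}e^{\wt(\pi)-\rho}.
\]
\end{thm}

Note that $\cP(u)$ does not depend on $w$. Put $p_u=|\cP(u)|$. Let $D_G$ be the
product of the dimensions of the $r$ level-zero fundamental modules of the
untwisted quantum affine algebra of $G$. For example,
$D_{\SL_n}=\prod_{k=1}^{n-1}\binom nk$.

\begin{thm}\label{thm:size}
Let $u,v,w\in W$.
\begin{enumerate}
\item[(a)] We have $\sum_{v,d}n_{u,v}^{w,d}=p_u$ and
$\sum_{u,v,d}n_{u,v}^{w,d}=D_G$. Thus the absolute values of all structure
constants of $\QK(G/B)$ add up to $|W|\,D_G$.
\item[(b)] We have $\sum_{w,d}n_{u,v}^{w,d}\,p_w=p_u\,p_v$.
\item[(c)] As $r\to\infty$, uniformly in the Lie type,
\begin{align*}
\log\max_{u,v,w,d}n_{u,v}^{w,d}&=\dim G/B+O(r\log r),\\
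\log\max_{u,v,w}n_{u,v}^{w,0}&=(\log2)\dim G/B+O(r\log r).
\end{align*}
\end{enumerate}
\end{thm}

Thus the largest constant grows like $2^{\dim G/B}$ in ordinary $K$-theory, and
like $e^{\dim G/B}$ in quantum $K$-theory and in $K_0(\Gr)$.

We deduce Theorem \ref{thm:sum} from a quantum form of Serre duality, Theorem
\ref{thm:dual}, which is proved on the affine side. The duality also determines
every constant of odd excess from the constants of smaller excess (Theorem
\ref{thm:odd}). The positivity \eqref{eq:pos} is not used to prove any of these
identities. It enters when we interpret them and draw inequalities from them.

\begin{remark}
These results fall short of a Littlewood--Richardson rule. Theorem
\ref{thm:sum} provides a set of cardinality $\sum_vn_{u,v}^{w,d}$, but we do not
know how to read $v$ from a path. For the ordinary cohomology of $\SL_n/B$,
rules for individual constants were recently found by Spink and Tewari
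\cite{ST}, Lam \cite{Lam}, and Hodges and Yin \cite{HY}.
\end{remark}

\begin{remark}
In degree zero, our duality is the classical relation between structure sheaves
and boundary ideal sheaves of Schubert varieties \cite{GK}, and the sum rule is
a case of the Chevalley formula. In all degrees, the closest earlier results
are the Chevalley formulas for semi-infinite flag manifolds \cite{KNS,NOS,LNS}.
The path sums below are of the kind that occur there for the weights $\pm\rho$.
The string argument of Lemma \ref{lem:theta} goes back to Littelmann \cite{Lit}
and Pittie and Ram \cite{PR}. Our contribution is to connect these sums with
the whole multiplication table.
\end{remark}

\begin{remark}
Buch, Chung, Li and Mihalcea \cite{BCLM} proved that the signed sum
$\sum_{w,d}N_{u,v}^{w,d}$ equals $1$. Parts (a) and (b) of Theorem
\ref{thm:size} are counterparts for absolute values. Pak, Panova and
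Yeliussizov \cite{PPY} used an exact sum to estimate the largest
Littlewood--Richardson coefficient, and part (c) follows that strategy.
\end{remark}

\section{Paths in the quantum Bruhat graph}\label{sec:paths}
\subsection{The semi-infinite order}
For a positive root $\beta$ put $\hgt(\beta)=\ip{\rho}{\beta^\vee}$. The quantum
Bruhat graph has vertex set $W$. It has an edge $w\to ws_\beta$, labeled
$\beta$, in the following two cases:
\[
\ell(ws_\beta)=\ell(w)+1\quad(\text{degree }0),\qquad
\ell(ws_\beta)=\ell(w)+1-2\hgt(\beta)\quad(\text{degree }\beta^\vee).
\]
The total degrees of the directed walks from $u$ to $w$ have a least element
$d(u,w)$ \cite{Pos}. It is zero exactly when $u\le w$ in the Bruhat order.

For $x=wt_\lambda\in W_\af$ write $\bar x=w$ and
$|x|=\ell(w)+2\ip{\rho}{\lambda}$. Lift each edge $w\to w'$ of degree $d$ to the
edges $wt_\lambda\to w't_{\lambda+d}$, keeping its label. The lifted edges raise
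$|x|$ by one. They generate the semi-infinite order, in which
\[
ut_\lambda\preceq wt_\mu\iff\mu-\lambda\ge d(u,w).
\]
In particular, if $x=ut_\lambda$, then the least element above $x$ with finite
part $w$ is
\[
m(x,w)=wt_{\lambda+d(u,w)}.
\]

Let $\theta$ be the highest root. Put $\alpha_0=-\theta$,
$s_0=t_{\theta^\vee}s_\theta$ and $I_\af=\{0,\dots,r\}$. For $i\in I_\af$ the
elements $x$ and $s_ix$ are joined by an edge, and $x\prec s_ix$ exactly when
$\ip{\bar x\rho}{\alpha_i^\vee}>0$.

For sufficiently antidominant $\nu$, the relation $x\preceq z$ is equivalent to
$xt_\nu\ge zt_\nu$ in the Bruhat order; see \cite{LS,INS}. The lifting property
of the Bruhat order therefore gives the first of the following two facts.
\begin{enumerate}
\item[(O1)] Suppose $x\prec s_ix$. Then $\{z\mid z\succeq x\}$ is stable under
left multiplication by $s_i$. Moreover, $x\preceq z\prec s_iz$ implies
$s_ix\preceq s_iz$.
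\item[(O2)] Let $W_\af^-$ be the set of shortest representatives of $W_\af/W$.
If $x=s_{i_k}\cdots s_{i_1}\in W_\af^-$ is a reduced expression, then
$\id\succ s_{i_1}\succ s_{i_2}s_{i_1}\succ\dots\succ x$.
\end{enumerate}
The second holds because $\ell(xt_\nu)=\ell(x)+\ell(t_\nu)$ for $x\in W_\af^-$
and antidominant $\nu$. Recall also that $wt_\nu\in W_\af^-$ for every $w\in W$
when $\nu$ is regular and antidominant.

\subsection{Paths and strings}
A \emph{path} is a pair of sequences
\[
\pi=(x_0\prec x_1\prec\dots\prec x_k\,;\ 0=a_0<a_1<\dots<a_{k+1}=1),
\qquad k\ge0,
\]
subject to the following condition. For $1\le j\le k$ there is a directed walk
from $x_{j-1}$ to $x_j$ all of whose labels $\beta$ satisfy
$a_j\hgt(\beta)\in\Z$. We set
\[
\bg(\pi)=x_0,\qquad\en(\pi)=x_k,\qquad
\wt(\pi)=\sum_{j=0}^k(a_{j+1}-a_j)\,\bar x_j\rho .
\]
The degree $d_w(\pi)$ is defined by $m(\en(\pi),w)=wt_{d_w(\pi)}$. Let $\cP(x)$
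be the set of paths with $\bg(\pi)=x$. Right multiplication by $t_\lambda$ is a
weight-preserving bijection $\cP(x)\to\cP(xt_\lambda)$.

Every edge leaving a translation has a simple label, of height one. Hence
\begin{equation}\label{eq:single}
\cP(t_\lambda)\ \text{consists of the single path }(t_\lambda\,;\,0<1).
\end{equation}

Read backwards, our paths are the semi-infinite Lakshmibai--Seshadri paths of
shape $\rho$ of Ishii, Naito and Sagaki \cite{INS}. In their terms, $\en$ is the
initial direction and $\bg$ is the final direction. It is proved in \cite{INS}
that Littelmann's root operators $e_i,f_i$, for $i\in I_\af$, make this set a
crystal. For fixed $i$, the paths are therefore partitioned into finite
\emph{$i$-strings} $\pi_0,\dots,\pi_k$, where
\[
\pi_{j+1}=f_i\pi_j,\qquad\wt(\pi_j)=\wt(\pi_0)-j\alpha_i,\qquad
k=\ip{\wt(\pi_0)}{\alpha_i^\vee}.
\]

\begin{lemma}\label{lem:string}
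Every $i$-string has the following properties.
\begin{enumerate}
\item[(i)] The element $x'=\bg(\pi_k)$ satisfies $s_ix'\prec x'$. The elements
$\bg(\pi_0),\dots,\bg(\pi_{k-1})$ are all equal to $x'$ or all equal to $s_ix'$.
\item[(ii)] The element $z=\en(\pi_0)$ satisfies $z\prec s_iz$. The elements
$\en(\pi_1),\dots,\en(\pi_k)$ are all equal to $z$ or all equal to $s_iz$.
\end{enumerate}
\end{lemma}
\begin{proof}
Parametrize a path by $[0,1]$ as in \cite{INS}, and let $H$ be its pairing with
$\alpha_i^\vee$. Both $H(1)$ and $\min H$ are integers. No slope of $H$ is zero,
since $\rho$ is regular.

The operator $f_i$ vanishes exactly when $H(1)=\min H$, and then the last slope
is negative. The operator $e_i$ vanishes exactly when $\min H=0$, and then the
first slope is positive. This proves the two inequalities.

When $f_i$ does not vanish, it multiplies the directions on one interval by
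$s_i$. This interval runs from the last minimum of $H$ to the first later time
at which $H=\min H+1$. It reaches $1$ only in the last step of the string, and
it starts at $0$ only in the first step. The other assertions follow.
\end{proof}

\begin{lemma}\label{lem:count}
Each set $\cP(x)$ is finite, and $\sum_{u\in W}p_u=D_G$. For $u,w\in W$ and
$\pi\in\cP(u)$ we have $0\le d_w(\pi)\le2\rho^\vee$.
\end{lemma}
\begin{proof}
Suppose $x\prec s_ix$. Send each $\pi\in\cP(x)$ to the last element of its
$i$-string. By Lemma \ref{lem:string}, this is a map $\cP(x)\to\cP(s_ix)$ with
finite fibers, and it weakly increases $\en$. For $x\in W_\af^-$, property (O2)
gives a composition of such maps from $\cP(x)$ to $\cP(\id)$. By
\eqref{eq:single}, $\cP(x)$ is then finite and its paths satisfy
$\en(\pi)\preceq\id$. Finiteness for all $x$ follows by translation.

Take $x=ut_{-2\rho^\vee}$ and translate back. We obtain
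$\en(\pi)\preceq t_{2\rho^\vee}\preceq wt_{2\rho^\vee}$ for $\pi\in\cP(u)$. This
gives the upper bound on $d_w(\pi)$. The lower bound is clear.

Replacing each $x_j$ by $\bar x_j$ maps $\bigsqcup_{u\in W}\cP(u)$ onto the set
of quantum Lakshmibai--Seshadri paths of shape $\rho$. By \cite{LNSSS}, that set
is in bijection with the tensor product of the crystals of the $r$ level-zero
fundamental modules. So it has $D_G$ elements.

It remains to prove injectivity. Let two paths have the same beginning and the
same image. After a translation we may assume that they begin in $W_\af^-$. The
root operators commute with the projection. Hence the composition of maps above
applies the same sequence of operators $f_i$ to both paths. The results agree by
\eqref{eq:single}, so the two paths are equal.
\end{proof}

\section{Duality in the $K$-homology of the affine Grassmannian}
\subsection{The $K$-Peterson algebra}
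Let $F$ be the fraction field of the commutative ring
$\bigoplus_{\lambda\in Q^\vee}R(T)\,t_\lambda$. The group $W$ acts on $F$ by the
field automorphisms $e^\mu t_\lambda\mapsto e^{w\mu}t_{w\lambda}$. Letting
$t_\lambda$ act by multiplication extends this to an action of $W_\af$. For
$i\in I_\af$ define
\[
T_if=\frac{s_if-f}{1-e^{\alpha_i}},\qquad
y_if=f+T_if=\frac{s_if-e^{\alpha_i}f}{1-e^{\alpha_i}}.
\]
We have $y_i^2=y_i$. Products along a reduced word of $x$ are written $T_x$ and
$y_x$. We use two known results.

First, $K_0^T(\Gr)$ with the Pontryagin product is the subring of $F$ with
$R(T)$-basis $\cO_x=y_x\cdot1$, where $x\in W_\af^-$
\cite[Theorem 1 and Proposition 2]{LLMS}. This description rests on \cite{LSS}.

Second, Kato's theorem \cite{Kato}, which is \cite[Conjecture 2]{LLMS}, says that
\[
\cO_{wt_\lambda}\,\cO_{t_\nu}^{-1}\longmapsto q^{\lambda-\nu}\cO^w
\]
is an isomorphism of $R(T)$-algebras. Its source is the localization of
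$K_0^T(\Gr)$ at the classes $\cO_{t_\nu}$ with $\nu$ antidominant. Its target is
the quantum $K$-ring with Laurent polynomial coefficients in $q$.

We identify these two algebras with one subring $A\subset F$. It has the
$R(T)$-basis
\[
\cO^x=q^\lambda\cO^w,\qquad x=wt_\lambda\in W_\af,
\]
and $\cO^x=\cO_x$ for $x\in W_\af^-$.

For antidominant $\nu$ and $i\ne0$ we have $y_i\cO_{t_\nu}=\cO_{t_\nu}$. Thus
every $q^\lambda$ is $W$-invariant, and the operators $s_i$, $T_i$, $y_i$
commute with multiplication by $q^\lambda$. Translating $x$ and $s_ix$ into
$W_\af^-$ now gives
\begin{equation}\label{eq:y}
y_i\cO^x=y_i\cO^{s_ix}=\cO^x\qquad\text{whenever }x\prec s_ix.
\end{equation}

\subsection{The involution}
For $\lambda\in Q^\vee$ put
$\gamma(\lambda)=\sum_{\alpha>0}\ip{\alpha}{\lambda}\alpha$. Define a field
automorphism $\iota$ of $F$ by
\[
\iota(e^\mu)=e^{-\mu},\qquad\iota(t_\lambda)=e^{\gamma(\lambda)}t_\lambda .
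\]
It is an involution. It commutes with $W$, because $\gamma$ is $W$-equivariant.
For $x\in W_\af$ define two elements of $A$:
\[
\Theta^x=\sum_{\pi\in\cP(x)}e^{-\wt(\pi)}\,\cO^{\en(\pi)},\qquad
\Xi^x=\sum_{w\in W}(-1)^{\ell(w)}\,\cO^{m(x,w)}.
\]
Replacing $x$ by $xt_\lambda$ multiplies both by $q^\lambda$. We have
\[
\Theta^{\id}=e^{-\rho},\qquad\Xi^{\id}=\sum_{v\in W}(-1)^{\ell(v)}\cO^v .
\]

\begin{thm}\label{thm:dual}
The map $\iota$ restricts to a ring involution of $A$ which fixes every
$q^\lambda$. For all $x\in W_\af$,
\begin{align}
\iota(\cO^x)&=(-1)^{|x|}\,e^\rho\,\Theta^x,\label{eq:dual1}\\
\Xi^{\id}\star\iota(\cO^x)&=\Xi^x.\label{eq:dual2}
\end{align}
\end{thm}

We first show that the three families in the theorem obey the same recursion,
up to sign.

\begin{lemma}\label{lem:J}
Put $J(f)=e^{-\rho}\iota(f)$. Then $Jy_i=-T_iJ$ for all $i\in I_\af$.
\end{lemma}
\begin{proof}
We claim that $Js_i=e^{-\alpha_i}s_iJ$. For $i\ne0$ this follows from
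$s_i\rho=\rho-\alpha_i$.

For $i=0$ put $h=1+\ip{\rho}{\theta^\vee}$. By equivariance,
$\gamma(\theta^\vee)$ is a multiple of $\theta$. Every positive root
$\alpha\neq\theta$ has $\ip{\alpha}{\theta^\vee}\in\{0,1\}$. Hence
\[
\ip{\gamma(\theta^\vee)}{\theta^\vee}=\sum_{\alpha>0}\ip{\alpha}{\theta^\vee}^2
=2+\sum_{\alpha>0}\ip{\alpha}{\theta^\vee}=2h,
\]
so $\gamma(\theta^\vee)=h\theta$. It follows that
$Js_0=e^{h\theta+s_\theta\rho-\rho}s_0J=e^{\theta}s_0J$, as claimed. Therefore
\[
Jy_if=\frac{e^{-\alpha_i}s_iJf-e^{-\alpha_i}Jf}{1-e^{-\alpha_i}}=-T_iJf.
\qedhere
\]
\end{proof}

\begin{lemma}\label{lem:theta}
If $x\prec x'=s_ix$, then $T_i\Theta^{x'}=\Theta^x$.
\end{lemma}
\begin{proof}
By Lemma \ref{lem:string}(i), the set $\cP(x)\sqcup\cP(x')$ is a union of
$i$-strings. Let $\pi_0,\dots,\pi_k$ be one of them. Put $\alpha=\alpha_i$,
$\mu=\wt(\pi_0)$, $z=\en(\pi_0)$ and $z'=\en(\pi_k)$. By Lemma
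\ref{lem:string}(ii), the string contributes
\[
S=e^{-\mu}\cO^z+\sum_{j=1}^ke^{-\mu+j\alpha}\cO^{z'}
\]
to $\Theta^x+\Theta^{x'}$.

Equation \eqref{eq:y} gives $y_i\cO^{z'}=\cO^z$. Equivalently,
$s_i\cO^{z'}=e^\alpha\cO^{z'}+(1-e^\alpha)\cO^z$. Since $\bar s_i$ sends
$-\mu+k\alpha$ to $-\mu$, we get
\[
y_i\bigl(e^{-\mu+k\alpha}\cO^{z'}\bigr)
=e^{-\mu}\cO^z+e^{-\mu}\,\frac{e^\alpha-e^{(k+1)\alpha}}{1-e^\alpha}\,\cO^{z'}
=S.
\]
Hence also $y_iS=S$.

The part of the string that lies in $\cP(x')$ is either $\{\pi_k\}$ or the whole
string. In both cases $y_i$ sends its contribution to $S$. Summing over the
strings gives $y_i\Theta^{x'}=\Theta^x+\Theta^{x'}$.
\end{proof}

\begin{lemma}\label{lem:xi}
If $x\prec x'=s_ix$, then $y_i\Xi^x=0$ and $T_i\Xi^{x'}=-\Xi^x$.
\end{lemma}
\begin{proof}
Left multiplication by $s_i$ commutes with right translations. So (O1) gives
$m(x,\bar s_iw)=s_i\,m(x,w)$. Split $W$ into pairs $\{w,\bar s_iw\}$, and name
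each pair so that $z=m(x,w)$ satisfies $z\prec s_iz$. The pair contributes
\[
(-1)^{\ell(w)}(\cO^z-\cO^{s_iz})
\]
to $\Xi^x$. By \eqref{eq:y}, the operator $y_i$ kills this.

By (O1) we have $s_iz\succeq x'$. The element $s_iz$ is the least one above $x$
with its finite part, so it is also the least one above $x'$. Thus the same pair
contributes $(-1)^{\ell(w)}(\cO^{z'}-\cO^{s_iz})$ to $\Xi^{x'}$, where
$z'=m(x',w)$. The elements $z$ and $z'$ have the same finite part, so
$z'\prec s_iz'$. Now \eqref{eq:y} gives $T_i\cO^{z'}=0$ and
$T_i\cO^{s_iz}=\cO^z-\cO^{s_iz}$. The second identity follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:dual}]
Let $x\in W_\af^-$. By Lemma \ref{lem:J}, property (O2) and Lemma
\ref{lem:theta},
\[
J(\cO^x)=J(y_x\cdot1)=(-1)^{\ell(x)}T_x(e^{-\rho})=(-1)^{\ell(x)}\Theta^x.
\]
Since $\ell(x)\equiv|x|\pmod2$, this is \eqref{eq:dual1} for such $x$.

Take $x=t_\nu$ with $\nu$ antidominant. By \eqref{eq:single} we get
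$\iota(q^\nu)=q^\nu$. Hence $\iota$ fixes every $q^\lambda$, and
\eqref{eq:dual1} extends to all $x$ by translation. In particular $\iota$
preserves $A$.

For $i\ne0$, Lemma \ref{lem:xi} gives $y_i\Xi^{\id}=0$. This means that
$s_i\Xi^{\id}=e^{\alpha_i}\Xi^{\id}$. So $e^\rho\,\Xi^{\id}$ is $W$-invariant,
and multiplication by it commutes with $T_i$ for every $i\in I_\af$. For
$x\in W_\af^-$, property (O2) and Lemma \ref{lem:xi} now give
\[
\Xi^{\id}\star\iota(\cO^x)
=(-1)^{\ell(x)}\,(e^\rho\,\Xi^{\id})\star T_x(e^{-\rho})
=(-1)^{\ell(x)}\,T_x\,\Xi^{\id}=\Xi^x .
\]
The general case of \eqref{eq:dual2} follows by translation.
\end{proof}

\subsection{Sums of structure constants}
\begin{proof}[Proof of Theorem \ref{thm:sum}]
Apply the involution $\iota$ to \eqref{eq:dual1} with $x=u$. This gives
\[
(-1)^{\ell(u)}\cO^u
=\sum_{\pi\in\cP(u)}e^{\wt(\pi)-\rho}\,\iota\bigl(\cO^{\en(\pi)}\bigr).
\]
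Multiply by $\Xi^{\id}$ and use \eqref{eq:dual2}. We obtain
\[
\sum_{v\in W}(-1)^{\ell(u)+\ell(v)}\,\cO^u\star\cO^v
=\sum_{\pi\in\cP(u)}e^{\wt(\pi)-\rho}
\sum_{w\in W}(-1)^{\ell(w)}q^{d_w(\pi)}\cO^w.
\]
It remains to compare the coefficients of $q^d\cO^w$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:size}]
(a) Evaluate Theorem \ref{thm:sum} at $1\in T$, sum over $d$, and apply Lemma
\ref{lem:count}.

(b) Work in the non-equivariant ring at $q=1$. The basis
$b_u=(-1)^{\ell(u)}\cO^u$ has structure constants $\sum_dn_{u,v}^{w,d}$. By (a),
the element $\Sigma=\sum_vb_v$ satisfies $b_u\Sigma=p_u\Sigma$. Hence
$b_u\mapsto p_u$ is a ring homomorphism.

(c) We have $\log|W|=O(r\log r)$. The coordinates of $2\rho^\vee$ in the simple
coroots are $O(r^2)$. So there are $\exp(O(r\log r))$ degrees $d$ with
$0\le d\le2\rho^\vee$. By \eqref{eq:pos}, Theorem \ref{thm:sum} and Lemma
\ref{lem:count}, no other degree carries a non-zero constant. Thus (a) writes
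$|W|D_G$ as a sum of $\exp(O(r\log r))$ non-negative terms. It follows that
\[
\log\max n_{u,v}^{w,d}=\log D_G+O(r\log r).
\]

It suffices to estimate $D_G$ in the classical types. Stirling's formula gives
\begin{equation}\label{eq:stirling}
\sum_{k=0}^m\log\binom mk=\frac{m^2}{2}+O(m\log m).
\end{equation}
This settles type $A$, where $\dim G/B=r(r+1)/2$.

In types $B$, $C$ and $D$, let $V$ be the vector representation and let
$k\le r-2$. The $k$th level-zero fundamental module has the dimension of
$\bigoplus_{j\ge0}\Lambda^{k-2j}V$ in the orthogonal cases. In the symplectic
case it has the dimension of the primitive part of $\Lambda^kV$; see
\cite{Chari}. In each case the logarithm of this dimension is
$\log\binom{2r}k+O(\log r)$. The last two modules contribute $O(r)$ to
$\log D_G$. By \eqref{eq:stirling} with $m=2r$ we get
$\log D_G=r^2+O(r\log r)$. Since $\dim G/B=r^2+O(r)$, the first estimate
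follows.

Finally, $d_w(\pi)=0$ holds exactly when all directions of $\pi$ lie in $W$ and
$\en(\pi)\le w$. These are the ordinary Lakshmibai--Seshadri paths which count
the dimension of the Demazure module $V_w(\rho)$ \cite{Lit}. Hence
$\sum_{u,v}n_{u,v}^{w,0}=\dim V_w(\rho)$. This is at most
$\dim V(\rho)=2^{\dim G/B}$, with equality for the longest element $w_0$. The
second estimate follows.
\end{proof}

\subsection{Constants of odd excess}
In this subsection all coefficients are evaluated at $1\in T$. For
$x,y\in W_\af$ write $\cO^x\star\cO^y=\sum_zc_{x,y}^z\cO^z$. For indices in
$W_\af^-$ these integers are the Pontryagin structure constants.

Call $|z|-|x|-|y|$ the \emph{excess} of $c_{x,y}^z$. The associated graded ring
of quantum $K$-theory is quantum cohomology; see \cite[Section 2]{LLMS}. So the
constants of negative excess vanish, and those of excess zero are the
three-point Gromov--Witten invariants.

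Let $b(x,z)$ be the number of paths that begin at $x$ and end at $z$. Then
$b(x,x)=1$, and $b(x,z)=0$ unless $x\preceq z$.

\begin{thm}\label{thm:odd}
For all $x,y,z\in W_\af$,
\begin{equation}\label{eq:rel}
\sum_{z'}(-1)^{|z'|-|x|-|y|}\,c_{x,y}^{z'}\,b(z',z)
=\sum_{x',y'}b(x,x')\,b(y,y')\,c_{x',y'}^z .
\end{equation}
This expresses each constant of odd excess through constants of smaller excess.
In excess one it reads
\begin{multline}\label{eq:first}
-2c_{x,y}^z=\sum_{x\xrightarrow{\beta}x'}(\hgt\beta-1)\,c_{x',y}^z
+\sum_{y\xrightarrow{\beta}y'}(\hgt\beta-1)\,c_{x,y'}^z\\
-\sum_{z'\xrightarrow{\beta}z}(\hgt\beta-1)\,c_{x,y}^{z'},
\end{multline}
where every constant on the right is a Gromov--Witten invariant.
\end{thm}
\begin{proof}
Expand both sides of
$\iota(\cO^x\star\cO^y)=\iota(\cO^x)\star\iota(\cO^y)$ by \eqref{eq:dual1}, and
evaluate at $1\in T$. The coefficient of $\cO^z$ gives \eqref{eq:rel}.

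If $c_{x,y}^z$ has odd excess, it occurs with coefficient $-1$ on the left and
$+1$ on the right. Every other constant that occurs has smaller excess.

For an edge $x\xrightarrow{\beta}x'$, a path from $x$ to $x'$ is a choice of
$a_1\in(0,1)$ with $a_1\hgt\beta\in\Z$. So $b(x,x')=\hgt\beta-1$, and
\eqref{eq:first} follows.
\end{proof}

By \eqref{eq:pos}, the right side of \eqref{eq:first} is even and non-negative.
This is a congruence and an inequality among cohomological Gromov--Witten
invariants.

\section{Examples}
\subsection{The case $G=\SL_2$}
Write $s=s_1$ and $\alpha=\alpha_1$. Each $\cP(u)$ has one element, and
$D_G=2$. The only non-trivial product is
\[
\cO^s\star\cO^s=(1-e^{-\alpha})\cO^s+e^{-\alpha}q .
\]
Formula \eqref{eq:dual1} gives $\iota(\cO^s)=-e^\alpha\cO^s$, which respects
this relation. Formula \eqref{eq:dual2} reads
$(1-\cO^s)\star(-e^\alpha\cO^s)=q-\cO^s$. For $u=w=s$ and $d=0$, Theorem
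\ref{thm:sum} reads $1+(e^{-\alpha}-1)=e^{-\alpha}$.

\subsection{The case $G=\SL_3$}
Here $\rho=\theta$ and $D_G=9$. There are six paths with $k=0$, one for each
$u\in W$. The other three have $a_1=\frac12$ and weight $0$, and their
directions are
\[
s_1\prec s_2s_1,\qquad s_2\prec s_1s_2,\qquad w_0\prec t_{\theta^\vee}.
\]
Thus $p_u=2$ for $u\in\{s_1,s_2,w_0\}$, and $p_u=1$ otherwise.

The next table checks Theorem \ref{thm:sum} for $u=s_1$ against the
multiplication table in \cite[Section 4.2]{LLMS}.
\[
\renewcommand{\arraystretch}{1.3}
\begin{array}{c|c|l|c}
w&d&\text{non-zero }\widetilde N_{s_1,v}^{w,d}&\text{path sum}\\\hline
\id&\alpha_1^\vee&e^{-\alpha_1}\ (v=s_1)&e^{-\alpha_1}\\
\id&\theta^\vee&e^{-\theta}\ (v=w_0)&e^{-\theta}\\
s_2&\alpha_1^\vee&e^{-\alpha_1}\ (v=s_1),\quad e^{-\theta}\ (v=s_2s_1)
&e^{-\alpha_1}+e^{-\theta}\\
s_2s_1&0&e^{-\alpha_1}\ (v=s_1),\quad 1\ (v=s_2),\quad e^{-\theta}-1\ (v=s_2s_1)
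&e^{-\alpha_1}+e^{-\theta}
\end{array}
\]

Finally take $x=y=s_1$ and $z=s_2t_{\alpha_1^\vee}$ in \eqref{eq:first}. The
only edge of height two leaving $s_1$ is $s_1\to s_2s_1$, and no such edge
enters $z$. Since $c_{s_2s_1,s_1}^z=1$, we get $c_{s_1,s_1}^z=-1$. This is the
non-equivariant coefficient of $q_1\cO^{s_2}$ in $\cO^{s_1}\star\cO^{s_1}$.

\begin{thebibliography}{LNSSS}

\bibitem[BCMP]{BCMP} A.~S. Buch, P.-E. Chaput, L.~C. Mihalcea and N.~Perrin,
\emph{Positivity in equivariant quantum $K$-theory of $G/P$}, arXiv:2612.35179.

\bibitem[BCLM]{BCLM} A.~S. Buch, S.~Chung, C.~Li and L.~C. Mihalcea,
\emph{Euler characteristics in the quantum $K$-theory of flag varieties},
Selecta Math. \textbf{26} (2020).

\bibitem[C]{Chari} V.~Chari, \emph{On the fermionic formula and the
Kirillov--Reshetikhin conjecture}, Int. Math. Res. Not. (2001).

\bibitem[GK]{GK} W.~Graham and S.~Kumar, \emph{On positivity in
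$T$-equivariant $K$-theory of flag varieties}, Int. Math. Res. Not. (2008).

\bibitem[HY]{HY} R.~Hodges and H.~Yin, \emph{The weight of three flags},
arXiv:2612.45309.

\bibitem[INS]{INS} M.~Ishii, S.~Naito and D.~Sagaki, \emph{Semi-infinite
Lakshmibai--Seshadri path model for level-zero extremal weight modules over
quantum affine algebras}, Adv. Math. \textbf{290} (2016).

\bibitem[K]{Kato} S.~Kato, \emph{Loop structure on equivariant $K$-theory of
semi-infinite flag manifolds}, arXiv:1805.01718.

\bibitem[KNS]{KNS} S.~Kato, S.~Naito and D.~Sagaki, \emph{Equivariant
$K$-theory of semi-infinite flag manifolds and the Pieri--Chevalley formula},
Duke Math. J. \textbf{169} (2020).

\bibitem[La]{Lam} T.~Lam, \emph{A combinatorial rule for Schubert
multiplication}, arXiv:2612.22673.

\bibitem[LLMS]{LLMS} T.~Lam, C.~Li, L.~C. Mihalcea and M.~Shimozono,
\emph{A conjectural Peterson isomorphism in $K$-theory}, J. Algebra
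\textbf{513} (2018).

\bibitem[LSS]{LSS} T.~Lam, A.~Schilling and M.~Shimozono, \emph{$K$-theory
Schubert calculus of the affine Grassmannian}, Compos. Math. \textbf{146}
(2010).

\bibitem[LS]{LS} T.~Lam and M.~Shimozono, \emph{Quantum cohomology of $G/P$ and
homology of affine Grassmannian}, Acta Math. \textbf{204} (2010).

\bibitem[LNS]{LNS} C.~Lenart, S.~Naito and D.~Sagaki, \emph{A general Chevalley
formula for semi-infinite flag manifolds and quantum $K$-theory}, Selecta Math.
\textbf{30} (2024).

\bibitem[LNSSS]{LNSSS} C.~Lenart, S.~Naito, D.~Sagaki, A.~Schilling and
M.~Shimozono, \emph{A uniform model for Kirillov--Reshetikhin crystals II.
Alcove model, path model, and $P=X$}, Int. Math. Res. Not. (2017).

\bibitem[Li]{Lit} P.~Littelmann, \emph{A Littlewood--Richardson rule for
symmetrizable Kac--Moody algebras}, Invent. Math. \textbf{116} (1994).

\bibitem[NOS]{NOS} S.~Naito, D.~Orr and D.~Sagaki, \emph{Chevalley formula for
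anti-dominant weights in the equivariant $K$-theory of semi-infinite flag
manifolds}, Adv. Math. \textbf{387} (2021).

\bibitem[PPY]{PPY} I.~Pak, G.~Panova and D.~Yeliussizov, \emph{On the largest
Kronecker and Littlewood--Richardson coefficients}, J. Combin. Theory Ser.~A
\textbf{165} (2019).

\bibitem[PR]{PR} H.~Pittie and A.~Ram, \emph{A Pieri--Chevalley formula in the
$K$-theory of a $G/B$-bundle}, Electron. Res. Announc. Amer. Math. Soc.
\textbf{5} (1999).

\bibitem[P]{Pos} A.~Postnikov, \emph{Quantum Bruhat graph and Schubert
polynomials}, Proc. Amer. Math. Soc. \textbf{133} (2005).

\bibitem[QK]{GB} \emph{Positivity of Schubert structure constants in
$QK_T(G/B)$}, arXiv:2612.24173.

\bibitem[ST]{ST} H.~Spink and V.~Tewari, \emph{A nonnegative formula for
Schubert structure constants}, arXiv:2612.18835.

\end{thebibliography}
\end{document}
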